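\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\RE}{\mathsf{RedExp}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\expand}{\mathit{expand}}
\newcommand{\ol}{\overline}

\begin{document}

\title{On Alternation Depth and Proof Size in CEGAR Based QBF Solving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tentrup unified expansion and clausal abstraction in one calculus for quantified Boolean formulas (QBFs). He showed that it is exponentially stronger than both components, using formulas with linearly many quantifier blocks.
We determine this gap for every number $d$ of universal blocks.
Without the strengthening rule, a refutation of size $S$ can force size $(\Theta(S/d))^{\lfloor d/2\rfloor+1}$ on the better component, and no more.
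With the strengthening rule, the worst case is exponential in $\sqrt{dS}$, up to factors polylogarithmic in $S/d$ in the exponent.
In particular, the full calculus is exponentially stronger than both components with three quantifier blocks, and than both of its one-rule extensions with five. Both numbers are optimal.
We also show that neither IRM-calc nor LQU$^+$-resolution simulates it.
\end{abstract}

\section{Introduction}

QBF solvers based on counterexample guided abstraction refinement (CEGAR) come in two kinds.
RAReQS~\cite{JKMC} expands universal quantifiers, while Qesto~\cite{JMsel} and CAQE~\cite{RT} pass sets of clauses between quantifier levels.
The first kind is modeled by $\forall$Exp+Res~\cite{JM}.
Tentrup~\cite{T} modeled the second kind by $\forall$Red+Res and extended this calculus by an expansion rule and a strengthening rule, both taken up in CAQE.
His central result~\cite[Theorem~7]{T} is that the expansion rule gives polynomial refutations of formulas on which $\forall$Red+Res and $\forall$Exp+Res both need exponential size.

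Those formulas have linearly many quantifier blocks.
When the number of blocks is fixed, $\forall$Exp+Res polynomially simulates even unrestricted Q-resolution~\cite{BCCM}, so one might expect the advantage to disappear.
We therefore ask the quantitative question.
If a QBF with $d$ universal blocks has a refutation of size $S$ in the unified calculus, how large can its best refutation in the two components be?

Without strengthening, the answer is $(\Theta(S/d))^{\lfloor d/2\rfloor+1}$.
The separation is thus superpolynomial as soon as $d$ grows, however slowly, and for fixed $d$ we obtain its exact polynomial degree.

With strengthening, the expectation is wrong.
Our main result (Theorems~\ref{thm:main} and~\ref{thm:sim}) places the answer between
\[
 2^{\Omega\left(\sqrt{dS/\log(S/d)}\right)}
 \qquad\text{and}\qquad
 2^{O\left(\sqrt{dS}\,\log^2(S/d)\right)}
\]
in the whole range from $d=1$ to $d=\Theta(S)$.
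So the exponential separation already occurs for the prefix $\exists\forall\exists$.
From five blocks on, it persists even if the competing calculus may use either one of the two additional rules.
The two bounds differ by a factor of $\log^{5/2}(S/d)$ in the exponent, which we do not remove.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two.
Hidden constants are absolute, and $c_0$ denotes a sufficiently large constant.

\subsection{Quantified Boolean Formulas}

A QBF of \emph{depth} $d$ has the form $\Phi=\exists X_1\forall X_2\cdots\exists X_{2d+1}.\,\bigwedge_i C_i$, where the $C_i$ are non-tautological clauses.
The first and the last block may be empty.
The variables in $X_k$ have \emph{level} $k$.
For a clause $C$, we write $C^k$ and $C^{>k}$ for its literals of level $k$ and of level greater than $k$.
For a set $P$ of clause indices, $\Phi_P^{>k}$ is the QBF with the blocks after $X_k$ and the matrix $\bigwedge_{i\in P}C_i^{>k}$.

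An \emph{expansion tree} $\tree$ is a rooted tree with all leaves at depth $d$. The $\ell$-th edge of every branch is labeled with an assignment to $X_{2\ell}$.
Each node at depth $\ell$ has its own copy of $X_{2\ell+1}$.
If the labels of a branch falsify the universal literals of a clause, then the \emph{copy} of the clause on that branch consists of its existential literals, written in the variables of the branch.
The CNF $\expand(\tree,\Phi)$ consists of all such copies.
We allow equal labels on sibling edges. This does not shorten refutations, since merging such siblings only identifies variables.

\subsection{Resolution}

The \emph{size} of a resolution refutation is its number of lines. Its \emph{width} is the largest number of variables in a line.
We assume that every line contributes to the empty clause, so a refutation of size $s$ has at most $s$ variables.
Weakening steps and tautological lines can be eliminated, and constants or literals can be substituted for variables.
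These operations increase neither size nor width, and lines satisfied by a substitution disappear.

We also use the game view of resolution~\cite{P}.
A Prover holds a \emph{memory}, which is a partial assignment and is initially empty.
In one move she forgets part of it, or she queries an unassigned variable and an adversary chooses its value.
She wins when the memory falsifies a clause.
Given a refutation of size $N$, she wins by walking from the root to a leaf, using at most $3N$ different memories.
Conversely, suppose that she wins within a bounded number of moves, using at most $N$ different memories over all plays.
Then there is a refutation of size at most $2N$: negate the memories in the game tree and keep the first derivation of each clause.
Her strategy may depend on the entire history of the play.

\subsection{Proof Systems}

A refutation in $\Exp$, short for $\forall$Exp+Res, consists of an expansion tree $\tree$ and a resolution refutation of $\expand(\tree,\Phi)$. Its size is the sum of their sizes.

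The calculi of~\cite{T} derive \emph{objects} $P^k$, where $k$ is a level and $P$ is a set of clause indices and possibly fresh literals.
The \emph{clause of} $P^k$ consists of these fresh literals and of $\bigcup_{i\in P}C_i^k$.
A refutation derives an object of level $0$. The rules are as follows.
\begin{description}
\item[(init)] Derive $\{i\}^k$ if $C_i^{>k}$ is empty.
\item[(red)] For even $k$, derive $P^{k-1}$ from $P^k$ if the clause of $P^k$ is not a tautology.
\item[(res)] For odd $k$, take objects of level $k$ and a resolution refutation of their clauses. Derive $R^{k-1}$, where $R$ is the set of all indices in these objects.
\item[(exp)] For odd $k$, derive $R^{k-1}$ from an $\Exp$ refutation of $\Phi_R^{>k-1}$.
\item[(strengthen)] For odd $k$, take $(P\cup\{i\})^k$ and a fresh variable $a$. Derive $(P\cup\{a\})^k$ together with $\{\ol a,j\}^k$ for any chosen indices $j$ with $C_j^{>k}\subseteq C_i^{>k}$.
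\end{description}
In the last rule we assume $i\notin P$, since otherwise it only weakens its premise.
The first three rules form $\Red$, short for $\forall$Red+Res.
Adding (exp) gives $\RE$, short for $\forall$Red+$\forall$Exp+Res, which contains both $\Red$ and $\Exp$.
Adding (strengthen) to these two calculi gives $\Red^+$ and $\RE^+$.

The size of a proof is the number of objects plus the sizes of all resolution refutations and expansion trees in it.
This agrees with the measure of~\cite{T} up to a constant factor.
We call applications of (res) and (exp) \emph{steps}.
An object with an empty clause can be moved down one level at constant cost.
We may thus assume that (init) is used only at odd levels, so that every object of even level is the conclusion of a step.
Table~\ref{tab} summarizes our results.

\begin{table}[t]
\caption{Worst-case size of the best refutation in $\Red$ or $\Exp$, over QBFs of depth at most $d$ with a refutation of size $S\ge c_0d$ in the given calculus. The lower bounds in the first and the last row are stated for $d\ge2$.}
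\label{tab}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
calculus & lower bound & upper bound\\
\hline
$\RE$ & $(\Omega(S/d))^{\lfloor d/2\rfloor+1}$ & $(O(S/d))^{\lfloor d/2\rfloor+1}$\\
$\RE^+$ & $2^{\Omega(\sqrt{dS/\log(S/d)})}$ & $2^{O(\sqrt{dS}\log^2(S/d))}$\\
either, resolution not counted & $(\Omega(S/d))^{d}$ & $(O(S/d))^{d}$\\
\hline
\end{tabular}
\end{table}

\section{Separating the Proof Calculi}

\subsection{Clausal Abstractions}\label{sec:abs}

We first describe what the fresh variables mean.
Fix a (res) step at level $k$ with refutation $\pi$ and conclusion $R^{k-1}$, and identify each leaf of $\pi$ with a premise that supplies it.
Let $i(a)$ be the index that was replaced when the fresh variable $a$ was introduced.

There are three kinds of objects at level $k$.
A \emph{main} object arises from a conclusion of (init) or (red), called its \emph{origin}, by replacing zero or more indices with fresh variables.
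The second kind has the form $\{\ol a,j\}$.
Strengthening such an object gives the third kind, $\{\ol a,b\}$, and we then call $b$ a \emph{child} of $a$.
Every fresh variable is introduced once, so the child relation is a forest.

Let $E$ be the set of leaves of $\pi$ of the form $e=\{\ol b,j\}$, and put $K_e=C_j^k$.
Let $J(a)\subseteq E$ consist of the leaves in which $b$ is $a$ or a descendant of $a$. Then:
\begin{description}
\item[(F1)] The sets $J(a)$ are laminar, that is, any two are nested or disjoint. If $b$ is a child of $a$, then $J(b)\subseteq J(a)$.
\item[(F2)] If $\{\ol b,j\}\in J(a)$, then $j\in R$ and $C_j^{>k}\subseteq C_{i(a)}^{>k}$.
\end{description}
The next lemma is a local form of the soundness results of~\cite{T}.

\begin{lemma}\label{lem:sound}
(a) For every assignment $\alpha$ to $X_k$, some main leaf of $\pi$ has an origin $P$ with the following property: for each $i\in P$ there is $j\in R$ such that $\alpha$ falsifies $C_j^k$ and $C_j^{>k}\subseteq C_i^{>k}$.

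(b) If $\RE^+$ derives an object $P^\ell$ without fresh literals, then $\Phi_P^{>\ell}$ is false.
\end{lemma}
\begin{proof}
(a) Extend $\alpha$ by $a:=\bigwedge_{e\in J(a)}K_e$.
This satisfies all leaves of the second and third kind, so some main leaf is false.
Let $i$ belong to its origin. If $i$ is still in the leaf, take $j=i$.
Otherwise $i=i(a)$ for a false variable $a$, and (F2) provides $j$.

(b) We use induction on the derivation.
The cases (init), (red) and (exp) are immediate.
For (res), part (a) shows that under every $\alpha$ the remaining clauses of $R$ subsume the matrix of a false formula $\Phi_P^{>k}$.
\qed
\end{proof}

\paragraph{Adding parity.}
As in~\cite{T}, we make formulas hard for clausal abstraction by attaching a version of the parity formulas of~\cite{BCJ15}. Our construction adds no quantifier block and also withstands strengthening.

Let $\Psi$ have depth $d\ge2$, and let $m\ge1$.
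To form $\Psi\lor\Par_m$, add a variable $\sigma$ at level $1$, variables $y_1,\dots,y_m$ at level $2d-1$, a variable $u$ at level $2d$, and variables $p_0,\dots,p_m$ at level $2d+1$.
Add the literal $\sigma$ to every clause of $\Psi$.
Then add the \emph{parity clauses} $\ol\sigma\lor C$, where $C$ ranges over
\[
 (u\lor\ol p_0),\quad(\ol u\lor\ol p_0),\quad(u\lor p_m),\quad(\ol u\lor\ol p_m)
\]
and over the four clauses of each equation $p_i=p_{i-1}\oplus y_i$.

\begin{lemma}\label{lem:par}
(a) From $\Psi\lor\Par_m$, the calculus $\RE$ derives an object of level $1$ with clause $\ol\sigma$ in size $O(m+d)$.

(b) Every $\Red^+$ refutation of $\Psi\lor\Par_m$ has at least $2^m$ objects.
\end{lemma}
\begin{proof}
(a) Apply (exp) to the parity clauses at level $2d-1$, with one branch for each value of $u$.
For $i=0,\dots,m$, derive in $O(1)$ lines that the two copies of $p_i$ are equal.
This contradicts the unit clauses on the copies of $p_m$.
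Then move the conclusion down to level $1$.

(b) Apply Lemma~\ref{lem:sound}(a) to the final step with $\alpha(\sigma)=1$.
Every $C_j$ that it provides is a parity clause, so it contains a $p$-variable.
By the inclusion $C_j^{>1}\subseteq C_i^{>1}$, the origin consists of parity clauses too.
It cannot come from (init), so it comes from a step at level $3$.
Repeating the argument with arbitrary assignments, we reach a step at level $2d-1$ whose conclusion consists of parity clauses.

Beyond level $2d-1$, the parity clauses are pairwise distinct clauses of two literals.
At this step, Lemma~\ref{lem:sound}(a) therefore holds with $j=i$.
So for every $\alpha$ there is an object $P_\alpha$ of parity clauses whose $y$-literals are all false under $\alpha$.
Suppose that it does not mention $y_i$.
Then its clauses beyond level $2d-1$ follow from $p_0=0$, $p_m=\ol u$ and the equations $p_j=p_{j-1}\oplus\alpha(y_j)$ for $j\ne i$.
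These are solvable for both values of $u$, contradicting Lemma~\ref{lem:sound}(b).
Hence $P_\alpha$ determines $\alpha(y_1),\dots,\alpha(y_m)$.
\qed
\end{proof}

\subsection{Expansion}\label{sec:exp}

\paragraph{Unfolding.}
We turn a $\RE$ refutation into an $\Exp$ refutation by duplicating shared steps, as is done for Q-resolution in~\cite{BCCM}.
A step $A'$ is a \emph{successor} of a (res) step $A$ if its conclusion, after (red), is a leaf of the refutation of $A$.
A \emph{route} is a sequence of steps $A_0,\dots,A_\ell$ in which $A_0$ is the final step and each $A_{j+1}$ is a successor of $A_j$. Thus $A_\ell$ has level $2\ell+1$.

The routes form a tree.
Label the edge into a route that ends in $A'$ with an assignment falsifying the clause of the conclusion of $A'$.
At each route that ends in an (exp) step, attach the tree of that step by its root.
Prolong the remaining short branches arbitrarily, and call the result $\tree$.

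Let a route $\gamma$ end in a step $A$ with conclusion $R^{k-1}$.
Let $D_\gamma$ consist of the existential literals of level less than $k$ in the clauses of $R$, written in the copies along $\gamma$.
For each line $L$ of the refutation of $A$, form the clause
\begin{equation}\label{eq:unfold}
 L_\gamma\lor D_\gamma ,
\end{equation}
where $L_\gamma$ is $L$ written in the copies at $\gamma$, or at and below $\gamma$ for an (exp) step.

These clauses form a refutation of $\expand(\tree,\Phi)$ with weakening.
Indeed, the inferences within a step remain valid.
If a leaf $L$ comes from a successor $A'$, then~\eqref{eq:unfold} weakens $D_{\gamma A'}$, which is the last line for the route $\gamma A'$.
Every other leaf comes from a single clause $C_i$.
The index $i$ lies in the conclusion of every step of $\gamma$, so the labels along $\gamma$ falsify the universal literals of $C_i$ of level less than $k$. Hence~\eqref{eq:unfold} weakens a copy of $C_i$.
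Finally, the route $A_0$ yields the empty clause.

\begin{theorem}\label{thm:poly}
If a QBF of depth at most $d$ has a $\RE$ refutation of size at most $S$, where $S\ge d\ge1$, then it has an $\Exp$ refutation of size $(O(S/d))^{\lfloor d/2\rfloor+1}$.
\end{theorem}
\begin{proof}
Put $h=\lfloor d/2\rfloor+1$, and let $s_\ell$ be the total size of the steps at level $2\ell+1$.
Consider the pairs of a route $A_0,\dots,A_\ell$ and a line or tree node of $A_\ell$.
The line or node determines $A_\ell$. A leaf of the refutation of $A_j$ determines both $A_j$ and $A_{j+1}$, and $A_0$ is fixed.
So there are at most $s_\ell s_{\ell-2}s_{\ell-4}\cdots$ such pairs.
This product has at most $h$ factors, whose sum is at most $S$. It is therefore at most $(1+S/h)^h$.
Summing over $\ell$ and prolonging branches costs a factor $O(d^2)\le2^{O(h)}$.
\qed
\end{proof}

This bound is attained.
For a power of two $n$ and a block $U$ of $\log n$ variables, we identify the assignments to $U$ with $[n]$. We write $[U\ne r]$ for the clause that is falsified exactly by $r$.

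\begin{theorem}\label{thm:polylow}
For all $d\ge2$ and $S\ge c_0d$, some QBF of depth at most $d$ with $O(S)$ clauses has a $\RE$ refutation of size at most $S$, but needs size $(\Omega(S/d))^{\lfloor d/2\rfloor+1}$ in $\Exp$ and size $2^{\Omega(S)}$ in $\Red^+$.
\end{theorem}
\begin{proof}
Let $t=\lfloor d/2\rfloor$ and let $n\ge2$ be a power of two.
We use an $n$-ary variant $\Sel_{t,n}$ of a formula from~\cite{JM}.
With $V_\ell=\{x_{\ell,1},\dots,x_{\ell,n}\}$, its prefix is
\[
 \exists V_1\forall U_1\exists q_1\forall v_1\cdots
 \exists V_t\forall U_t\exists q_t\forall v_t\,\exists z_0\dots z_n .
\]
For $\ell\in[t]$ it has the clause $\bigvee_r\ol x_{\ell,r}$ and the \emph{selection clauses} $x_{\ell,r}\lor[U_\ell\ne r]\lor\ol q_\ell$ for $r\in[n]$. It also has the \emph{chain}
\[
 z_0\lor\textstyle\bigvee_\ell(q_\ell\lor v_\ell),\qquad
 \ol z_{i-1}\lor z_i\quad(i\in[n]),\qquad \ol z_n .
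\]
Our formula is $\Sel_{t,n}\lor\Par_{tn}$.

For the upper bound, refute the chain at the last level and proceed for $\ell=t,\dots,1$.
Reducing $v_\ell$ gives an object with clause $q_\ell$.
For each $r$, resolve it with the $r$-th selection clause and reduce $U_\ell$. This gives an object with clause $x_{\ell,r}$.
One (res) step combines these $n$ objects with $\bigvee_r\ol x_{\ell,r}$.
At level $1$, the extra literal $\sigma$ is removed by Lemma~\ref{lem:par}(a).
The total size is $O(tn)$, so we can take $n=\Theta(S/d)$.
Lemma~\ref{lem:par}(b) then gives the bound for $\Red^+$.

Now consider an $\Exp$ refutation and fix $(r_1,\dots,r_t)\in[n]^t$.
We claim that it uses all $n+2$ chain clauses on some branch with these labels for $U_1,\dots,U_t$.
Suppose not. Set $\sigma=0$, and make every copy of $x_{\ell,r}$ true exactly if $r\ne r_\ell$.
Make a copy of $q_\ell$ true exactly if the label of $U_\ell$ above it differs from $r_\ell$.
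This satisfies all clauses outside the chains.
Each branch has its own $z$-variables.
On a branch with other labels, some $q_\ell$ is true and we set all $z_i$ to false.
On a branch with the fixed labels, we set the $z_i$ to true before an unused chain clause and to false after it.
All used clauses are now satisfied, a contradiction.
The refutation therefore has at least $n^{t+1}$ leaves.
\qed
\end{proof}

\subsection{Strengthening}

We will see that strengthening can introduce abbreviations for parities of two variables.
To exploit this, we need formulas with short refutations whose expansions have only wide refutations.
We start with a propositional building block.

\paragraph{A short but wide refutation.}
We place the colouring principle studied by Thapen~\cite{Th} on a depth-robust graph.
Alwen, Blocki and Pietrzak~\cite[Theorem~4.1]{ABP}, sharpening~\cite{EGS}, proved the following.
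For every fixed $\varepsilon>0$ there are directed acyclic graphs on $n$ vertices, of indegree $O(\log n)$, in which deleting any $an$ vertices leaves a path with at least $bn$ vertices whenever $a+b\le1-\varepsilon$.

\begin{lemma}\label{lem:gadget}
For every power of two $n\ge32$ there are a $3$-CNF $H_n$ with $O(n^2\log n)$ clauses, distinct variables $x_{r,c}$ of $H_n$ for $r,c\in[n]$, and a nonempty set $\mathcal A$ of models of $H_n$, with the following properties.
\begin{enumerate}
\item[(a)] $H_n$ together with the \emph{rows} $F_r=\bigvee_c x_{r,c}$, $r\in[n]$, has a resolution refutation of size $O(n^2\log n)$.
\item[(b)] For every $\alpha\in\mathcal A$, every set $Z$ of at most $n/32$ variables and every $r$, some $\alpha'\in\mathcal A$ agrees with $\alpha$ on $Z$ and satisfies $F_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take such a graph $G$ for $\varepsilon=1/16$, on the vertex set $[n]$ in topological order, and add all edges $(i,i+1)$.
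We turn $G$ into a binary branching program with $O(n\log n)$ nodes.
A vertex $r$ of outdegree $\delta$ \emph{owns} a sink, also named $r$, and a binary tree with $\delta$ inner nodes.
The $\delta+1$ exits of this tree lead to the sink $r$ and to the entry nodes of the out-neighbors of $r$.
The entry node of $r$ is the root of its tree, or the sink if $\delta=0$.
Let $g^*$ be the entry node of vertex $1$.

Every node $g$ has variables $x_{g,c}$ for the \emph{colours} $c\in[n]$.
An inner node $g$ with children $g_0,g_1$ also has a \emph{switch} $w_g$.
For all $c$ and all inner nodes $g$, the formula $H_n$ contains
\[
 \ol x_{g^*,c},\qquad
 w_g\lor\ol x_{g_0,c}\lor x_{g,c},\qquad
 \ol w_g\lor\ol x_{g_1,c}\lor x_{g,c}.
\]
The clause $\bigvee_c x_{g,c}$ follows from the corresponding clauses for $g_0$ and $g_1$ in $2n+1$ inferences.
At the sinks these clauses are the rows, and at $g^*$ we obtain a contradiction. This proves (a).

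The switches determine a \emph{trail} from $g^*$ to a sink, and hence a path $\mu$ in $G$ starting at $1$.
In a model, all colours are false at all nodes of the trail.
Call $\mu$ \emph{dense} if it contains at least half of $[j]$ for every $j\in[n]$.
Let $\mathcal A$ be the set of models with a dense path.
The path $1,2,\dots,n$, with all colours false everywhere, shows that $\mathcal A$ is nonempty.

For (b), let $\mu$ be the path of $\alpha$.
Let $B$ consist of $r$ and the owners of all nodes with a variable in $Z$.
Since $|B|\le n/16$, some path $\mu'$ avoids $B$ and misses at most $n/8$ vertices.
Call a vertex $i$ \emph{bad} if $\mu'$ misses more than half of some interval $\{i,\dots,j\}$.
Going from left to right, we can cover the bad vertices by disjoint intervals of this kind. So at most $n/4$ vertices are bad.
As $\mu$ has at least $n/2$ vertices, it contains a vertex $i$ that is not bad. In particular, $i$ lies on $\mu'$.
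The path that follows $\mu$ before $i$ and $\mu'$ from $i$ on is dense, because it contains at least half of $[i-1]$ and at least half of every $\{i,\dots,j\}$.

We modify $\alpha$ accordingly.
From the entry node of $i$ on, set the switches along the new trail and make all colours false at its nodes. The owners of these nodes lie outside $B$.
Then choose a colour $c^*$ that does not occur in $Z$, and make it true at every node off the new trail.
No variable of $Z$ has changed.

The unit clauses and the clauses of a node on the new trail hold, because all colours are false on the trail.
For a node off the trail, the clauses for $c^*$ clearly hold.
Its other clauses hold because its own variables in them are unchanged and those of its children have not increased.
Finally, $\mu'$ avoids $r$. So the sink $r$ is off the trail, and $x_{r,c^*}$ is true.
\qed
\end{proof}

\paragraph{Adding up widths.}
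We now nest $t$ copies of $H_n$.
Let $V_\ell$ be a copy of the variables of $H_n$, with row variables $x_{\ell,r,c}$.
Let $V_\ell'=\{x'\mid x\in V_\ell\}$ and $Q_\ell=\{q_{\ell,1},\dots,q_{\ell,n}\}$, and enumerate $Q_1\cup\dots\cup Q_t$ as $q_1,\dots,q_{tn}$.
The QBF $\Psi_{t,n}$ has depth $2t$ and the prefix
\[
 \exists V_1\forall U_1\exists Q_1V_1'\,\forall v_1\cdots
 \exists V_t\forall U_t\exists Q_tV_t'\,\forall v_t\,\exists z_0\dots z_{tn}.
\]
For $\ell\in[t]$, its matrix contains $H_n(V_\ell)$, the two clauses of $x\leftrightarrow x'$ for each $x\in V_\ell$, and the selection clauses
\[
 x_{\ell,r,c}\lor[U_\ell\ne r]\lor\ol q_{\ell,c}\qquad(r,c\in[n]).
\]
It also contains the chain
\[
 z_0\lor v_1\lor\dots\lor v_t,\qquad
 \ol z_{i-1}\lor q_i\lor z_i\quad(i\in[tn]),\qquad \ol z_{tn}.
\]
Deleting $v_1$ from $\Psi_{1,n}$ gives a formula $\Psi_n^-$ of depth $1$.

\begin{lemma}\label{lem:width}
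Every resolution refutation of an expansion of $\Psi_{t,n}$ has width greater than $tn/32$. The same holds for $\Psi_n^-$ with $t=1$.
\end{lemma}
\begin{proof}
Identify all copies of a variable that lie below the same sequence of labels for the blocks $U_\ell$.
Substitute $x$ for $x'$, and substitute $x_{\ell,r,c}$ for $q_{\ell,c}$ below the label $r$ of $U_\ell$.
The equivalences and selection clauses become tautologies.
All other clauses now belong to the following CNF $\Gamma_{t,n}$.
It has a copy of $H_n$ for every sequence in $[n]^{<t}$.
For every $\rho=(r_1,\dots,r_t)$ it has a chain with private $z$-variables.
The places of $q_1,\dots,q_{tn}$ in this chain are taken by the variables of row $r_\ell$ in copy $(r_1,\dots,r_{\ell-1})$, for $\ell\in[t]$.

Suppose that $\Gamma_{t,n}$ has a refutation of width at most $tn/32$.
We walk from its root to a leaf, keeping a model from $\mathcal A$ for every copy of $H_n$.
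For every $\rho$ that has a $z$-variable in the current line, we also keep a position $i_\rho$ such that the variable in place of $q_{i_\rho}$ is true. In that chain, we make $z_i$ true exactly for $i<i_\rho$.
We maintain that these values falsify the current line.

Call a variable of a copy of $H_n$ \emph{protected} if it occurs in the current line or at a kept position.
At most $tn/32$ variables are protected.
The next pivot has a value, unless it is a $z$-variable of a chain $\rho$ without a position.
In that case, one of the $t$ copies used by $\rho$ has at most $n/32$ protected variables.
By Lemma~\ref{lem:gadget}(b), we can change its model so that the row used by $\rho$ is true and no protected variable changes.
This provides a position for $\rho$.
We then move to the falsified premise and drop the positions that are no longer needed.

The walk ends in a falsified clause of $\Gamma_{t,n}$.
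But our values satisfy all copies of $H_n$ and all chains with a position, a contradiction.
\qed
\end{proof}

\paragraph{From width to size.}
For a QBF $\Psi$, let $\Psi^\oplus$ arise by substituting $\dot x\oplus\ddot x$ for every existential variable $x$, where $\dot x$ and $\ddot x$ are new variables in the block of $x$.
Explicitly, put
\[
 x^\oplus=\{\dot x\lor\ddot x,\ \neg\dot x\lor\neg\ddot x\},\qquad
 \ol x^{\,\oplus}=\{\dot x\lor\neg\ddot x,\ \neg\dot x\lor\ddot x\}.
\]
A clause is replaced by all clauses obtained by choosing a member of $l^\oplus$ for each of its existential literals $l$.
The next lemma adapts a standard restriction argument (see~\cite{B}). The restriction is chosen so that unfolding costs nothing in the union bound.

\begin{lemma}\label{lem:lift}
Suppose that every resolution refutation of an expansion of $\Psi$ has width greater than $w$.
Then every $\RE$ refutation of $\Psi^\oplus$, or of $\Psi^\oplus\lor\Par_m$, has size $\Omega((4/3)^w)$.
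\end{lemma}
\begin{proof}
Unfold a refutation of size $S$ as in Section~\ref{sec:exp}.
If parity clauses are present, set $\sigma$ and all copies of the $y_i$ and $p_i$ to false.
We obtain a refutation of $\expand(\tree,\Psi)^\oplus$.

We assign a \emph{type} to each copy of a variable $x$ of $\Psi$.
If its node stems from a node $\nu$ in the tree of an (exp) step $A$, the type is $(x,A,\nu)$. Otherwise the type is $x$.
Within one line~\eqref{eq:unfold}, different copies have different types.
Moreover, if copies are replaced by their types, this line depends only on the line $L$ of the original proof and not on the route $\gamma$.

Independently for each type, choose one of $\dot x,\ddot x$ and a bit $b$ uniformly at random.
In all copies of that type, substitute $b$ for the chosen variable and the literal $x\oplus b$ for the other.
The result is a refutation of $\expand(\tree,\Psi)$.
Suppose that the lines belonging to $L$ involve more than $w$ copies.
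Each copy satisfies such a line with probability at least $1/4$, independently of the others.
So with probability at least $1-(3/4)^w$, the line is satisfied for all $\gamma$ at once.
If $S<(4/3)^w$, some choice therefore leaves a refutation of width at most $w$, a contradiction.
\qed
\end{proof}

With strengthening, in contrast, the substitution costs only a constant factor.

\begin{lemma}\label{lem:short}
$\Psi_{t,n}^\oplus$ has a $\Red^+$ refutation of size $O(tn^2\log n)$. The same holds for $(\Psi_n^-)^\oplus$ with $t=1$.
\end{lemma}
\begin{proof}
We read a literal of the original formula as the corresponding parity.
Suppose that an index $i$ in an object of level $k$ stems from a clause with exactly one literal $l$ of level $k$.
Let $j$ be the index of the clause that differs from $C_i$ only in the chosen member of $l^\oplus$.
Strengthening with $i$ and $j$ replaces $i$ by a fresh variable $a$ and provides two clauses that express $a\to l$.
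We call this \emph{naming} $l$.

\emph{Abbreviations.}
Let $x\in V_\ell$.
The clauses that replace $x\leftrightarrow x'$ have four different parts at the level of $x'$, and these parts are contradictory.
Take one clause for each part, apply (res) and (red), and name the literal in each of the four indices.
We obtain two names for $x$ and two names for $\ol x$.
Write $\widehat l$ for the disjunction of the two names of $l$, and put $\widehat C=\bigvee_{l\in C}\widehat l$.
At constant cost, we have derived the clause $\widehat x\lor\widehat{\ol x}$ and the implications from the names to their literals.

Every name of $x$ contradicts every name of $\ol x$.
So a resolution inference on clauses $C$ can be simulated on the clauses $\widehat C$ in $O(1)$ lines.
If $C$ has at most three literals, then $\widehat C$ follows from the clauses replacing $C$ and the clauses just derived.
This implication involves $O(1)$ variables, so it also takes $O(1)$ lines.

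\emph{The refutation.}
At the last level, choose one chain clause for each possible $z$-part, and refute these parts in $O(tn)$ lines.
Then proceed for $\ell=t,\dots,1$.
Round $\ell$ starts with one object of level $4\ell$, in which only the chosen chain clauses have literals of level at most $4\ell$.
\begin{enumerate}
\item Reduce $v_\ell$, and name the literal in each of the $4n$ indices that mention $Q_\ell$.
The main object now has a disjunction of $4n$ names as its clause, and each name implies some $q_{\ell,c}$.
\item For each $r\in[n]$, take $2n$ selection clauses for $r$ whose $Q_\ell$-parts express $\ol q_{\ell,c}$ for all $c$.
Together with the objects from item~1, they are refuted in $O(n)$ lines.
Reduce $U_\ell$, and name the literal $x_{\ell,r,c}$ in each of these $2n$ indices.
\item Derive the abbreviations for $V_\ell$.
Each name $a$ from item~2 gives $\ol a\lor\widehat x_{\ell,r,c}$ in $O(1)$ lines, so each $\widehat F_r$ follows in $O(n)$ lines.
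Simulating the refutation of Lemma~\ref{lem:gadget}(a) completes one (res) step at level $4\ell-3$.
\end{enumerate}
The conclusion has the form required for the next round, and each round has size $O(n^2\log n)$.

For $\Psi_n^-$, the variables in $Q_1$ and the $z_i$ share a block. We omit the initial step and item~1, and in item~2 we refute the selection clauses directly with the whole chain, again in $O(n)$ lines for each $r$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $S\ge c_0d$, some QBF of depth at most $d$ with $O(S)$ clauses has a $\RE^+$ refutation of size at most $S$, while
\begin{enumerate}
\item[(a)] every refutation in $\RE$, and hence in $\Red$ and in $\Exp$, has size $2^{\Omega(\sqrt{dS/\log(S/d)})}$, and
\item[(b)] if $d\ge2$, every refutation in $\Red^+$ has size $2^{\Omega(S)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $d=1$, take $t=1$ and the formula $(\Psi_n^-)^\oplus$.
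For $d\ge2$, take $t=\lfloor d/2\rfloor$ and the formula $\Psi_{t,n}^\oplus\lor\Par_m$ with $m=tn^2\log n$.
Lemma~\ref{lem:short} gives a refutation of size $O(tn^2\log n)$.
The literal $\sigma$ matters only in the final step, where Lemma~\ref{lem:par}(a) removes it.
We can thus choose $n$ with $n^2\log n=\Theta(S/d)$, so that $tn=\Theta(\sqrt{dS/\log(S/d)})$.
Part (a) follows from Lemmas~\ref{lem:width} and~\ref{lem:lift}, and part (b) from Lemma~\ref{lem:par}(b).
\qed
\end{proof}

Part (a) starts at three quantifier blocks and part (b) at five. Neither number can be lowered.
With a single existential block, setting all fresh variables to true turns the step at this block into an $\Exp$ refutation.
With two existential blocks, consider the step at the outer one. If it is an (exp) step, it gives an $\Exp$ refutation.
Otherwise (exp) is used only at the inner existential block, where the rules of $\Red$ can replace it.

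The construction also separates the calculus from systems that are much stronger than Q-resolution.

\begin{corollary}\label{cor:irm}
There are $\exists\forall\exists$ formulas with $O(S)$ clauses of bounded width that have $\Red^+$ refutations of size $O(S)$, but need size $2^{\Omega(\sqrt{S/\log S})}$ in IR-calc, IRM-calc~\cite{BCJ14} and LQU$^+$-resolution~\cite{BWJ}.
\end{corollary}
\begin{proof}
Let $V$ be the set of variables of the $3$-CNF $\Gamma_{1,n}$ from the proof of Lemma~\ref{lem:width}.
This CNF needs width greater than $n/32$.
Its chains yield the rows, so it has a refutation of size $O(n^2\log n)$.
Take $\Psi^\oplus$ for
\[
 \Psi=\exists V\,\forall v\,\exists V'.\ \Gamma_{1,n}\land\bigwedge_{x\in V}(v\lor x\lor\ol{x'})\land(v\lor\ol x\lor x').
\]
The abbreviations of Lemma~\ref{lem:short} give a $\Red^+$ refutation of size $O(n^2\log n)$.

The variable $v$ occurs only positively, and it occurs in every clause that has an inner variable.
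In the listed calculi, it is therefore never merged or resolved on, and every annotation sets it to $0$.
Erasing $v$ and the annotations leaves a resolution refutation of the expansion with the single branch $v=0$.
By Lemma~\ref{lem:lift}, this has size $2^{\Omega(n)}$. The hypothesis of that lemma follows by substituting $x$ for all copies of $x'$.
\qed
\end{proof}

\subsection{Comparison Between Extensions}

We now show that Theorem~\ref{thm:main}(a) is nearly optimal, by simulating strengthening with expansion.
The main task is to eliminate the fresh variables from one step.
We use the method of removing wide clauses from~\cite{CEI,BW}, weighted to allow for nested applications of the rule.

\begin{lemma}\label{lem:step}
Consider a (res) step with conclusion $R^{k-1}$ and a refutation $\pi$ of size $s$.
Suppose that $\Phi_P^{>k}$ has an $\Exp$ refutation of size at most $N$ for the origin $P$ of every main leaf.
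Then $\Phi_R^{>k-1}$ has an $\Exp$ refutation of size $N\cdot2^{O(\sqrt s\log^2(2s))}$.
\end{lemma}
\begin{proof}
Glue the given expansion trees at their roots. The new tree has at most $sN$ nodes, and its root carries $X_k$.
We give a Prover strategy for the resulting expansion, using the notation of Section~\ref{sec:abs}.
Put $W=\lceil\sqrt s\log(2s)\rceil$.

\emph{Basic moves.}
Order the variables of $X_k$ that occur in $\pi$.
An \emph{atom} is a literal over these variables, or the negation of an initial segment of the $X_k$-part of a line of $\pi$.
There are $O(s^2)$ atoms.
We call $e\in E$ true or false according to $K_e$. Either value is certified by one atom.
A set $I\subseteq E$ is true if all its elements are. Its truth is certified by $|I|$ atoms, and its falsity by one.
The Prover can \emph{evaluate} $I$ with $O(|I|)$ atoms, by scanning each $K_e$ in order and keeping one true literal.

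She can also \emph{call} a main leaf with origin $P$.
This means that she keeps her memory on $X_k$ and walks through the given refutation for $P$, until she falsifies a copy of $C_i^{>k}$ for some $i\in P$.
She has won if she then also falsifies $C_j^k$ for some $j\in R$ with $C_j^{>k}\subseteq C_i^{>k}$.

\emph{Plans.}
A plan is a list of declarations, each of which is a \emph{guess} or a \emph{fact}.
The Prover keeps certificates for the facts in memory.
A plan is built in two phases. Ties are broken in a fixed way, so the subject of each declaration is determined by the earlier ones.

Phase~1 declares elements of $E$.
For a line $L$, let $Y(L)=\bigcup_{\ol a\in L}J(a)$.
Call one of the at most $2s$ sets $J(a)$ and $Y(L)$ \emph{open} if none of its elements is declared false and more than $W$ are undeclared.
While there are open sets, some undeclared $e$ lies in at least a $W/s$ fraction of them.
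The plan continues with the guess that $e$ is true or with the fact that $e$ is false.
The number of open sets never grows, and each fact multiplies it by at most $1-W/s$.
So Phase~1 has at most $1+(s/W)\ln(2s)=O(W)$ facts.

After Phase~1, call $a$ \emph{void} if an element of $J(a)$ is declared false.
Otherwise let $I(a)$ be the set of undeclared elements of $J(a)$.
The sets $I(a)$ are laminar and have size at most $W$.

Phase~2 declares these sets. The empty set counts as declared true.
Let $\mathcal N(L)$ consist of the sets $I(a)$ for the non-void $a$ that occur positively in $L$.
Call a line $L$ \emph{open} if no member of $\mathcal N(L)$ is declared true and $\mathcal N(L)$ has more than $W$ pairwise disjoint undeclared members.
Say that $I$ \emph{covers} $L$ if it includes an undeclared member of $\mathcal N(L)$.
Put $\lambda=W/(s\log(2s))$.

While there are open lines, some undeclared $I$ covers at least a $\lambda|I|$ fraction of them.
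To see this, group the undeclared sets into at most $\log(2s)$ classes by the value of $\lfloor\log|I|\rfloor$.
Let $\mathcal M$ consist of the sets that are maximal within their class.
The maximal sets of one class are disjoint, so $\sum_{I\in\mathcal M}|I|\le s\log(2s)$.
Two disjoint sets of a class do not fit into one set of that class.
Hence every open line is covered by more than $W$ members of $\mathcal M$, and the claim follows by averaging.

The plan continues with the guess that this $I$ is false or with the fact that it is true.
In the second case, all undeclared sets contained in $I$ are declared true along with it.
The number of open lines never grows, and such a fact multiplies it by at most $\exp(-\lambda|I|)$.
So the facts of Phase~2 need at most $W+(\ln s)/\lambda=O(W)$ atoms.

\emph{Rounds.}
The Prover starts with the plan that consists only of guesses.
Each round will end with a win or with a certificate that contradicts a guess.
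In the latter case, she replaces that guess by the opposite fact, discards all later declarations, and completes the plan with guesses.
She forgets everything except the certificates for the facts and starts a new round.
Reading guesses as $0$ and facts as $1$, the plans increase lexicographically. So the number of rounds is bounded.

In a round she walks from the root of $\pi$ to a leaf, maintaining the following for the current line $L$.
\begin{enumerate}
\item[(i)] The memory falsifies the $X_k$-part of $L$.
\item[(ii)] If $\ol a\in L$, then $a$ is not void and $I(a)$ is certified true.
\item[(iii)] If $a\in L$ is not void, then $I(a)$ is guessed false or certified false.
\end{enumerate}
A pivot from $X_k$ is queried, and she moves to the corresponding premise.
If the pivot $a$ is void or $I(a)$ is guessed false, she moves to the premise containing $a$.
Otherwise she evaluates $I(a)$, and moves to the premise containing $\ol a$ if it is true and to the other premise if it is false.

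The invariant needs only $2W+1$ atoms, and she forgets all others that do not certify facts.
Indeed, (i) takes one atom.
By (ii), no element of $Y(L)$ is declared false. Since $Y(L)$ is not open, (ii) takes at most $W$ atoms.
By (iii) and the consistency of the memory, no member of $\mathcal N(L)$ is declared true.
Since $L$ is not open, there are at most $W$ minimal sets among the undeclared members of $\mathcal N(L)$, as these are pairwise disjoint.
One false element in each of them suffices for (iii).

It remains to treat the three kinds of leaves.
\begin{itemize}
\item At a leaf $e=\{\ol a,j\}$, the element $e\in J(a)$ is certified false by (i).
By (ii), it is neither declared false nor in $I(a)$. So it was guessed true, and a guess is contradicted.
\item At a leaf $\{\ol a,b\}$, (F1) and (ii) show that $b$ is not void and that $I(b)$ is certified true.
By (iii), it was guessed false, and again a guess is contradicted.
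\item At a main leaf, she makes a call and obtains an index $i$.
If $i$ is still in the leaf, she wins by (i).
Otherwise $i=i(a)$ for some $a$ in the leaf.
By (F2), she wins if some element of $J(a)$ is certified false.
This is the case if $a$ is void, and by (iii) also if $I(a)$ is not guessed false.
In the remaining case she evaluates $I(a)$, and either wins or contradicts the guess.
\end{itemize}

Every memory consists of $O(W)$ atoms and possibly one of the at most $3sN$ memories used in calls.
So there are at most $N\cdot(2s)^{O(W)}$ memories, which gives the bound.
\qed
\end{proof}

\begin{theorem}\label{thm:sim}
If a QBF of depth at most $d$ has a $\RE^+$ refutation of size at most $S$, where $S\ge2d\ge2$, then it has an $\Exp$ refutation of size $2^{O(\sqrt{dS}\log^2(S/d))}$.
\end{theorem}
\begin{proof}
We build $\Exp$ refutations of $\Phi_P^{>k}$ for all objects $P^k$ without fresh literals, from the last level to the first.
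For (init), the matrix is the empty clause and size $d+2$ suffices.
An (exp) step supplies the refutation itself, and (red) adds a new root to the tree.
For (res), we use Lemma~\ref{lem:step}.

Let $f(s)=\sqrt s\log^2(2s)$, and let $s_\ell$ be one plus the total size of the steps at level $2\ell+1$.
The final refutation has size at most $(d+2)\prod_{\ell=0}^d2^{O(f(s_\ell))}$.
The function $f$ is increasing, and $f(s)/s$ is decreasing up to a constant factor.
For $\tau=S/d$, this gives $f(s)=O(f(\tau)(1+s/\tau))$ for all $s\ge1$.
Hence $\sum_\ell f(s_\ell)=O(d\,f(\tau))=O(\sqrt{dS}\log^2(S/d))$.
\qed
\end{proof}

For fixed $d$, the exponential cost in Theorem~\ref{thm:main} lies in the propositional reasoning on the expansion.
The last result shows that this is unavoidable.

\begin{corollary}\label{cor:oracle}
Count only objects and nodes of expansion trees, and let $d\ge2$ and $S\ge c_0d$.
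For depth at most $d$, a $\RE^+$ refutation of size $S$ yields an $\Exp$ refutation of size $(O(S/d))^d$.
Some QBF of depth $d$ with a $\RE$ refutation of size at most $S$ needs size $(\Omega(S/d))^d$ in both $\Exp$ and $\Red^+$.
\end{corollary}
\begin{proof}
Let $n_\ell$ count the objects and the tree nodes of steps at level $2\ell+1$.
In the construction above, a (res) step at this level glues at most $n_\ell$ trees, and a step at the last level has a tree with one node.
So the final tree has at most $\prod_{\ell<d}(1+n_\ell)\le(1+S/d)^d$ branches.

For the lower bound, delete all $v_\ell$ from $\Sel_{d,n}$ and attach $\Par_{dn}$. The depth is $d$.
In the refutation from Theorem~\ref{thm:polylow}, the step for $V_{\ell+1}$, or for the chain if $\ell=d$, is now repeated inside each of the $n$ steps for $q_\ell$. There are still only $O(dn)$ objects.
The same arguments as before give $n^d$ branches for $\Exp$ and $2^{dn}\ge n^d$ objects for $\Red^+$.
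\qed
\end{proof}

\section{Related Work}

The calculi $\Red$, $\RE$ and their strengthened versions are due to Tentrup~\cite{T}.
He separated $\Red^+$ from $\Red$ with three blocks, but on formulas that are easy for $\Exp$.
His separations from $\Exp$ rest on a formula of Janota and Marques-Silva~\cite{JM} with linearly many blocks.
Beyersdorff, Chew, Clymo and Mahajan~\cite{BCCM} proved that $\Exp$ simulates Q-resolution for a bounded number of blocks.
Theorem~\ref{thm:poly} carries their idea over to $\RE$ with the optimal exponent, and Theorem~\ref{thm:main} shows that no such simulation exists for strengthening.

IR-calc and IRM-calc~\cite{BCJ14} are a different unification of expansion and Q-resolution, and they are exponentially stronger than each~\cite{JM,BCJ15}.
By Corollary~\ref{cor:irm}, they do not subsume the CEGAR calculus.
B\"ohm and Beyersdorff~\cite{BB} recently modeled runs of the core procedure of CAQE, without its optimizations and with SAT calls counted as single steps. They show that Q-resolution with an NP oracle simulates this model for bounded alternation.
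Our results concern the shortest refutations in the calculi with the two additional rules, and make no claim about which refutations a solver finds.

In propositional resolution, formulas with short but only wide refutations go back to Bonet and Galesi~\cite{BG}.
Segerlind, Buss and Impagliazzo~\cite{SBI} used substituted versions of such formulas to show that reasoning with small conjunctions can shorten proofs exponentially. Lemma~\ref{lem:short} obtains a similar effect from the strengthening rule.
To reach the exponent $\sqrt{dS}$, we need in addition that the width is close to the square root of the refutation size, and that widths add up over quantifier levels. Lemmas~\ref{lem:gadget} and~\ref{lem:width} provide these two properties.

\section{Conclusion}

We have measured the advantage of the unified CEGAR calculus over its components for every alternation depth.
The expansion rule alone gives a gap of polynomial degree exactly $\lfloor d/2\rfloor+1$.
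Together with strengthening, the gap is exponential from three quantifier blocks on, with exponent $\sqrt{dS}$ up to factors polylogarithmic in $S/d$.
The correct power of $\log(S/d)$ remains open, already for $d=1$.

\begin{thebibliography}{99}

\bibitem{ABP} Alwen, J., Blocki, J., Pietrzak, K.: Sustained space complexity. In: EUROCRYPT (2018). arXiv:1705.05313

\bibitem{BWJ} Balabanov, V., Widl, M., Jiang, J.-H.R.: QBF resolution systems and their proof complexities. In: SAT (2014)

\bibitem{B} Ben-Sasson, E.: Size-space tradeoffs for resolution. SIAM J. Comput. 38(6) (2009)

\bibitem{BW} Ben-Sasson, E., Wigderson, A.: Short proofs are narrow---resolution made simple. J. ACM 48(2) (2001)

\bibitem{BCCM} Beyersdorff, O., Chew, L., Clymo, J., Mahajan, M.: Short proofs in QBF expansion. In: SAT (2019). ECCC TR18-102

\bibitem{BCJ14} Beyersdorff, O., Chew, L., Janota, M.: On unification of QBF resolution-based calculi. In: MFCS (2014)

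\bibitem{BCJ15} Beyersdorff, O., Chew, L., Janota, M.: Proof complexity of resolution-based QBF calculi. In: STACS (2015)

\bibitem{BB} B\"ohm, B., Beyersdorff, O.: Towards understanding the complexity of CAQE: A proof-theoretic analysis of its core procedure. arXiv:2611.19613 (2026)

\bibitem{BG} Bonet, M.L., Galesi, N.: Optimality of size-width tradeoffs for resolution. Comput. Complexity 10(4) (2001)

\bibitem{CEI} Clegg, M., Edmonds, J., Impagliazzo, R.: Using the Groebner basis algorithm to find proofs of unsatisfiability. In: STOC (1996)

\bibitem{EGS} Erd\H{o}s, P., Graham, R.L., Szemer\'edi, E.: On sparse graphs with dense long paths. Comput. Math. Appl. 1 (1975)

\bibitem{JKMC} Janota, M., Klieber, W., Marques-Silva, J., Clarke, E.: Solving QBF with counterexample guided refinement. Artif. Intell. 234 (2016)

\bibitem{JM} Janota, M., Marques-Silva, J.: Expansion-based QBF solving versus Q-resolution. Theor. Comput. Sci. 577 (2015)

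\bibitem{JMsel} Janota, M., Marques-Silva, J.: Solving QBF by clause selection. In: IJCAI (2015)

\bibitem{P} Pudl\'ak, P.: Proofs as games. Amer. Math. Monthly 107(6) (2000)

\bibitem{RT} Rabe, M.N., Tentrup, L.: CAQE: A certifying QBF solver. In: FMCAD (2015)

\bibitem{SBI} Segerlind, N., Buss, S., Impagliazzo, R.: A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. SIAM J. Comput. 33(5) (2004)

\bibitem{T} Tentrup, L.: On expansion and resolution in CEGAR based QBF solving. In: CAV (2017). arXiv:1803.09559

\bibitem{Th} Thapen, N.: A tradeoff between length and width in resolution. Theory of Computing 12(5) (2016)

\end{thebibliography}

\end{document}
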